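\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Sub-cubic equations with non-symmetric potentials]{Infinitely many sign-changing solutions for sub-cubic quasilinear Schr\"odinger equations with non-symmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
-\Delta u+V(x)u-u\Delta(u^2)=g(u),\quad x\in\R^N,
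\]
where $g$ behaves like $|u|^{p-2}u$ with $2<p<4$. We obtain infinitely many sign-changing solutions with no symmetry of $V$ and no Pohozaev-type inequality for $(\nabla V(x),x)$. A coercive potential need only be positive, continuous and slowly varying at infinity on the scale $V^{1/\gamma}$, where $\gamma=2(p-2)/(4-p)$. This allows every growth rate $|x|^a$ with $0<a<\gamma$, and the exponent $\gamma$ is optimal for $N\ge3$. For example, for the pure power and $V=1+|x|^2$ in $\R^3$, nontrivial solutions exist exactly when $p>3$. We also treat bounded, non-monotone potential wells. The main tool is an a priori estimate in terms of the Morse index, which rests on a Liouville theorem for a sublinear free boundary problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with sign-changing solutions of the quasilinear Schr\"odinger equation
\begin{equation}\label{eq}
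-\Delta u+V(x)u-u\Delta(u^2)=g(u),\quad x\in\R^N,\ N\ge2 .
\end{equation}
It describes the standing waves of the modified nonlinear Schr\"odinger equation
\[
i\partial_tz=-\Delta z+W(x)z-l(|z|^2)z-\Delta(|z|^2)z,
\]
which arises, for instance, in the theory of superfluid films \cite{Ku}. By a solution of \eqref{eq} we mean a weak solution $u\in H^1(\R^N)\cap L^\infty(\R^N)$ with $\int Vu^2<\infty$. Its energy is
\[
\mathcal J(u)=\frac12\int_{\R^N}(1+2u^2)|\nabla u|^2+\frac12\int_{\R^N}V(x)u^2-\int_{\R^N}G(u),\qquad G(t)=\int_0^tg .
\]

For $g(u)=|u|^{p-2}u$ with subcritical $p\ge4$, sign-changing solutions can be found without any symmetry. Liu, Wang and Wang \cite{LWW} obtained one of least energy when $V$ is positive and
\begin{equation}\label{lww}
\lim_{|x|\to\infty}V(x)=V_\infty,\qquad V(x)\le V_\infty-c|x|^{-m}\ \text{ for large }|x|,
\end{equation}
for some $c,m>0$. For super-cubic nonlinearities, Liu and Wang \cite{LW} found infinitely many solutions in finite potential wells, following the semilinear theorem of Cerami, Devillanova and Solimini \cite{CDS}. See also \cite{DPW} for radial nodal solutions and \cite{LLW} for bounded domains.

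When $2<p<4$, the quartic term in $\mathcal J$ grows faster than $G$, and the usual proof that Palais--Smale sequences are bounded breaks down. Positive solutions were found by Ruiz and Siciliano \cite{RS} and by Liu and Zhao \cite{LZ}. Zhang, Liu, Tang and Zhang \cite{ZLTZ} took up the question of sign-changing solutions. They assumed that $N=3$, that $V$ is positive, bounded and radial, and that
\begin{equation}\label{poh}
(\nabla V(x),x)\in L^\infty\cup L^{3/2},\qquad (\nabla V(x),x)\le\frac{\mu-2}{\mu}V(x),
\end{equation}
where $\mu>2$ is the Ambrosetti--Rabinowitz exponent of $g$. They obtained a radial sign-changing solution of least energy among such solutions, and infinitely many if $g$ is odd. For later work on the sub-cubic case see \cite{HZZ,JL}.

As far as we know, the bounds in the existing multiplicity results for $2<p<4$ come from the Pohozaev identity. This requires a differentiable potential and a condition of the type \eqref{poh}. It is natural to ask whether the sub-cubic problem has a theory like that for $p\ge4$, free of both symmetry and \eqref{poh}. We show that it does. We also find an obstruction that is absent for $p\ge4$: the potential must not grow too fast. The critical rate is $|x|^\gamma$, where
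\[
\gamma:=\frac{2(p-2)}{4-p}.
\]
Our assumptions are the following.

\smallskip
\noindent($V_1$) $V\in C(\R^N)$ and $V_0:=\inf V>0$.

\smallskip
\noindent($V_2$) As $|x|\to\infty$, $V(x)\to\infty$ and $\displaystyle\sup_{|y|\le V(x)^{1/\gamma}}\Bigl|\frac{V(x+y)}{V(x)}-1\Bigr|\to0$.

\smallskip
\noindent($g_1$) $g\in C^1(\R)$ is odd and $g'(0)=0$.

\smallskip
\noindent($g_2$) $g'(t)/t^{p-2}\to p-1$ as $t\to+\infty$, for some $p\in(2,4)$.

\smallskip
\noindent($g_3$) $g(t)t\ge2G(t)>0$ for $t\neq0$.

\begin{theorem}\label{T1}
Let $(V_1)$, $(V_2)$ and $(g_1)$--$(g_3)$ hold. Then \eqref{eq} has a sequence of sign-changing solutions $u_k$ with $\mathcal J(u_k)\to+\infty$.
\end{theorem}

\begin{remark}
Condition $(V_2)$ involves no derivative of $V$, and it is preserved when $V$ is multiplied by a function tending to $1$. It holds whenever
\[
V(x)=\bigl(\Theta(x/|x|)+o(1)\bigr)|x|^a,\qquad 0<a<\gamma,
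\]
with $\Theta$ positive and continuous. It also holds for every coercive $V$ with $\nabla (V^{1/\gamma})\to0$. An example is $1+|x|^a(2+\sin|x|^b)$ with $a>0$ and $0<b<1-a/\gamma$. Here $(\nabla V,x)/V$ is unbounded from above and from below.
\end{remark}

The proof has to overcome three difficulties.

The first is to find a substitute for the Pohozaev identity. We show that bounds from above on the Morse index and on the energy imply a bound on the solution (Theorem \ref{apriori}). For superlinear equations, estimates of this kind go back to Bahri and Lions \cite{BL}. In our case large solutions spread out instead of concentrating, and the rescaled limit is the free boundary problem
\begin{equation}\label{fb}
-\Delta w=\lambda|w|^{q-2}w-\beta\sgn w,\qquad q=\frac p2\in(1,2),\quad\beta\ge0.
\end{equation}
Testing the linearized operator with $w$ no longer detects instability. We test it with local modifications of $|\partial_iw|$, in the spirit of Sternberg and Zumbrun \cite{SZ}. Together with a doubling argument as in \cite{PQS}, this shows that each nontrivial limit has compact support and positive energy.

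Second, the estimate is useful only if the approximate solutions have bounded index. We use a nonlocal perturbation which only changes the coefficient of $g$, and which is inactive once the estimate is applied. We then combine invariant sets of descending flow \cite{BLW} with a second order deformation of the type introduced by Fang and Ghoussoub \cite{FG}.

Third, the minimax values must tend to infinity uniformly in the approximation. We prove this by a Borsuk--Ulam argument that needs no compact embedding.

The a priori estimate does not require coercivity, so it also applies to bounded potentials. For these we assume the following.

\smallskip
\noindent($V_3$) $V(x)\to V_\infty<\infty$ as $|x|\to\infty$, and $V(x)<V_\infty$ for $|x|\ge R_0$. For each $\eps>0$ there is $t\in(V_\infty-\eps,V_\infty)$ with this property: if $|y|\ge R_0$ and $V(y)=t$, then there are $L\ge1/\eps$ and a unit vector $\mathbf e$ such that $V\in C^1(B_L(y))$ and $\partial_{\mathbf e}V\ge e^{-\eps L}$ in $B_L(y)$.

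\smallskip
\noindent($g_4$) $g'(t)t>g(t)$ for $t>0$.

\begin{theorem}\label{T2}
Let $(V_1)$, $(V_3)$ and $(g_1)$--$(g_4)$ hold. Then \eqref{eq} has a sequence of sign-changing solutions $u_k$ with $\mathcal J(u_k)\to+\infty$. Moreover, $(V_3)$ holds in each of the following cases.
\begin{itemize}
\item[(i)] $V$ satisfies \eqref{lww}, is smooth near infinity, and there $|\partial^\alpha V|\le C_\alpha|x|^{-m'-|\alpha|}$ for all $|\alpha|\ge1$, where $m'\ge0$ and $m'>m-1$.
\item[(ii)] $V$ has a finite limit at infinity, is $C^1$ with $|\nabla V|\le C\partial_rV$ near infinity, and $e^{a|x|}\partial_rV\to\infty$ for every $a>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (ii) consists of the conditions at infinity of \cite{CDS}. Case (i) requires no monotonicity. In both cases $V$ is an arbitrary positive continuous function on a ball of any size. The proof uses a penalization of Byeon--Wang type \cite{BW} and a local balance of forces, as in \cite{CDS,CW}.
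\end{remark}

Finally, we show that the exponent $\gamma$ cannot be improved.

\begin{theorem}\label{T3}
Let $N\ge3$, let $g(u)=|u|^{p-2}u$ with $2<p<4$, and let $(V_1)$ hold.
\begin{itemize}
\item[(1)] If $V(x)\ge c_*|x|^\gamma$ on $\R^N$, where $c_*=\frac{4-p}2\bigl(\frac{2(p-2)}{(N-2)^2}\bigr)^{\gamma/2}$, then \eqref{eq} has only the trivial solution.
\item[(2)] Let $N=3$ and $V(x)=1+|x|^2$. Then \eqref{eq} has only the trivial solution if $p\le3$, and has infinitely many sign-changing solutions if $p>3$.
\end{itemize}
\end{theorem}

\begin{remark}
We require more regularity of $g$ than \cite{ZLTZ}, and we do not address solutions of least energy. We do not know whether the slow variation in $(V_2)$ can be replaced by $V=o(|x|^\gamma)$ alone, or $(V_3)$ by \eqref{lww} alone.
\end{remark}

Section 2 collects preliminary facts. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

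\section{Preliminaries}

Integrals are over $\R^N$ unless indicated otherwise, and $|\cdot|_t$ is the $L^t$ norm. We write $B_R=B_R(0)$ and extend functions in $H^1_0(B_R)$ by zero. We put $q=p/2$ and fix $r\in(2,2^*)$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Conditions $(V_1)$ and $(g_1)$--$(g_3)$ are always in force.

We use the change of variables $u=f(v)$, where $f$ is the odd solution of $f'=(1+2f^2)^{-1/2}$. Set
\[
s(t)=f(t)f'(t),\qquad \sigma(t)=\frac{g(f(t))}{f(t)},\quad\sigma(0)=0,\qquad h(t)=g(f(t))f'(t)=\sigma(t)s(t).
\]
The following properties are well known or follow by differentiation; see \cite{CJ}.

\begin{lemma}\label{lf}
\begin{itemize}
\item[(1)] $c\min\{t^2,|t|\}\le f^2(t)\le\min\{t^2,\sqrt2|t|\}$, and $f^2(t)/|t|\to\sqrt2$ as $|t|\to\infty$.
\item[(2)] $\frac12f^2(t)\le ts(t)\le f^2(t)$, $s'=(f')^4\in(0,1]$, and $s(t)\to1/\sqrt2$ as $t\to+\infty$.
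\item[(3)] $1\le(f/f')'\le2$.
\end{itemize}
\end{lemma}

We have $h'=g'(f)(f')^2-2g(f)f(f')^4$. Hence $h'(0)=0$, and as $t\to+\infty$,
\begin{equation}\label{asy}
\sigma\sim f^{p-2},\qquad h'\sim(q-1)f^{p-4},\qquad G(f)\sim f^p/p .
\end{equation}
In particular $h'$ is bounded, and for each $\eps>0$,
\begin{equation}\label{growth}
|h(t)|\le C|t|,\qquad |h(t)|\le\eps|t|+C_\eps|t|^{r-1}.
\end{equation}
The energy becomes $\mathcal J(f(v))=I(v):=A(v)-H(v)$, where
\[
A(v)=\frac12\int\bigl(|\nabla v|^2+Vf^2(v)\bigr),\qquad H(v)=\int G(f(v)).
\]
A bound on $A(v)$ gives a bound on $v$ in $H^1(\R^N)$. Indeed, it bounds $\min\{|v|,1\}$ in $L^2$ and $(|v|-1)^+$ in $L^1$, and Nash's inequality applies to the latter function.

We shall consider the equations
\begin{equation}\label{dual}
-\Delta v+U(x)s(v)=\lambda h(v),\qquad U\in C(\R^N),\quad U\ge V_0,\quad 1\le\lambda\le4 .
\end{equation}
If $U=V$, $\lambda=1$, and $v$ is a bounded solution with $A(v)<\infty$, then $f(v)$ solves \eqref{eq}. With a solution $v$ of \eqref{dual} we associate
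\begin{gather*}
\mathcal E(v)=\tfrac12|\nabla v|^2+\tfrac12Uf^2(v)-\lambda G(f(v)),\qquad Z(v)=\{x:\lambda\sigma(v(x))\ge U(x)/2\},\\
Q(\zeta)=\int\bigl(|\nabla\zeta|^2+(Us'(v)-\lambda h'(v))\zeta^2\bigr).
\end{gather*}
The Morse index $\ind(v)$ is the supremum of the dimensions of spaces of compactly supported $H^1$ functions on which $Q$ is negative definite. We call $v$ \emph{unstable} in an open set if $Q(\zeta)<0$ for some $\zeta$ with compact support in that set.

\begin{lemma}\label{ldecay}
Let $\Omega$ be a ball or $\R^N$, and let $v\in H^1_0(\Omega)$ solve \eqref{dual} in $\Omega$. The following statements hold, with constants independent of $\Omega$, $U$, $\lambda$ and $v$.
\begin{itemize}
\item[(1)] $v^2(x)\le C\int_{B_1(x)}v^2$ for all $x$, and $|v|\ge\delta_0>0$ on $Z(v)$.
\item[(2)] $\mathcal E(v)\ge0$ outside $Z(v)$. Every local maximum point of $|v|$ at which $v\ne0$ lies in $Z(v)$.
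\item[(3)] If $|v|\le K$ and $Z(v)\subset\bigcup_{j=0}^lB_K(x_j)$, then $|v(x)|\le C\sum_je^{-\nu|x-x_j|}$, where $C,\nu>0$ depend on $K$.
\item[(4)] $\int(|\nabla v|^2+Uf^2(v))\zeta^2\le C\int v^2(\zeta^2+|\nabla\zeta|^2)$ for every bounded Lipschitz function $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kato's inequality and \eqref{growth}, $-\Delta|v|\le C|v|$ in $\R^N$. The local estimate for subsolutions and the continuity of $\sigma$ at $0$ give (1). In particular $v\to0$ at infinity.

Outside $Z(v)$, condition $(g_3)$ gives $\lambda G(f(v))\le\frac14Uf^2(v)$. On $\{v\ne0\}\setminus Z(v)$ we have $\Delta|v|\ge\frac12V_0|s(v)|>0$. This proves (2). If $|v|\le K$, then $\frac12V_0|s(v)|\ge\nu^2|v|$ for some $\nu>0$. Since $\Delta e^{-\nu|x|}\le\nu^2e^{-\nu|x|}$, the maximum principle gives (3). For (4), test the equation with $v\zeta^2$.
\end{proof}

Large solutions have a natural scale. For $M>0$ put
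\begin{equation}\label{scale}
\tau=M^2/\sqrt2,\qquad \ell=M^{(4-p)/2},\qquad\text{so that }\ \ell^\gamma=M^{p-2}.
\end{equation}
Let $v(x_0+\ell y)=\tau w(y)$, and suppose that $w$ and $\ell^{-\gamma}U$ stay bounded as $M\to\infty$. By Lemma \ref{lf} and \eqref{asy},
\begin{equation}\label{escale}
\mathcal E(v)=\frac{M^p}2\Bigl(\frac12|\nabla w|^2+\frac{U}{\ell^\gamma}|w|-\frac\lambda q|w|^q+o(1)\Bigr)
\end{equation}
uniformly.

\begin{definition}
A family $\mathcal U$ of continuous functions $U\ge V_0$ is \emph{admissible} if it is uniformly bounded on bounded sets and
\[
\lim_{|x|\to\infty}\ \sup_{U\in\mathcal U}\ \sup_{|y|\le U(x)^{1/\gamma}}\Bigl|\frac{U(x+y)}{U(x)}-1\Bigr|=0 .
\]
\end{definition}

\begin{lemma}\label{lslow}
Let $\mathcal U$ be admissible, $U_n\in\mathcal U$ and $\ell_n>0$. Suppose that $\ell_n+|x_n|\to\infty$ and $\ell_n^{-\gamma}U_n(x_n)\to\beta\in[0,\infty)$. Then $\ell_n^{-\gamma}U_n(x_n+\ell_ny)\to\beta$ locally uniformly in $y$.
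\end{lemma}

\begin{proof}
Write $\rho=U^{1/\gamma}$. Given $\eps\in(0,1)$, choose $R$ such that $\rho(x')\le(1+\eps)\rho(x)$ whenever $U\in\mathcal U$, $|x|\ge R$ and $|x'-x|\le\rho(x)$. If a segment $[x,x']$ misses $B_R$, traverse it in steps whose length is the current value of $\rho$. This gives
\begin{equation}\label{walk}
\rho(x')\le(1+\eps)\bigl(\rho(x)+\eps|x'-x|\bigr).
\end{equation}
If the segment meets $B_R$, start from its last point in $\overline B_R$. Then \eqref{walk} holds with a constant $C_\eps$ in place of $\rho(x)$.

If $\beta=0$, then $\ell_n\to\infty$ and these two estimates give the claim. Taking $x=0$, they also show that $\rho(x')=o(|x'|)$ uniformly in $\mathcal U$. If $\beta>0$, then $\ell_n$ is comparable to $U_n(x_n)^{1/\gamma}$. Hence $|x_n|\to\infty$ and $\ell_n=o(|x_n|)$. The claim now follows by applying \eqref{walk} to $x_n$ and $x_n+\ell_ny$ in both orders.
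\end{proof}

For case (i) of Theorem \ref{T2} we need the following special case of Yomdin's quantitative Sard theorem.

\begin{theorem}[{\cite[Theorem 9.2]{YC}}]\label{yomdin}
Let $d\ge2$, $\varphi\in C^d(\overline B_1)$, $|D^d\varphi|\le K$ and $0<\eps<1$. Then $\varphi(\{|\nabla\varphi|\le\eps\})$ can be covered by $C(N,d,K)\eps^{-N/d}$ intervals of length $\eps$.
\end{theorem}

\section{Proof of Theorem \ref{T1}}

In Subsections 3.1 and 3.2 we assume of $V$ only that $\{V\}$ is admissible. This is the case under either $(V_2)$ or $(V_3)$.

\subsection{A perturbed problem}

We begin with the two lemmas that bound the minimax values.

\begin{lemma}\label{lupper}
For each $k$ there are a $k$-dimensional space $Y_k\subset C_c^\infty(\R^N)$ and a closed ball $D_k\subset Y_k$ centered at $0$ such that $I<0$ and $H>1$ on $\partial D_k$.
\end{lemma}

\begin{proof}
Take a $k$-dimensional subspace of $C_c^\infty(B_1)$. Since $q<2$, we have $\frac12|\nabla w|_2^2-\frac1q|w|_q^q<0$ on a small sphere in this subspace. By Lemma \ref{lslow}, $\sup_{B_\ell}V=o(\ell^\gamma)$. By \eqref{escale}, the image of the sphere under $w\mapsto\tau w(\cdot/\ell)$ lies in $\{I<0\}$ for large $M$. On this image $H>A$, and $A\to\infty$ as $M\to\infty$.
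\end{proof}

We put $b_k=\max_{D_k}I\ge0$.

\begin{lemma}\label{llower}
There are numbers $a_k\to+\infty$ with the following property. For $k\ge3$ and $R>0$ there is an odd continuous map $\Theta_k:H_0^1(B_R)\to\R^{k-2}$ such that
\[
\Theta_k(v)=0,\quad H(v)=1\quad\Longrightarrow\quad A(v)\ge a_k+1 .
\]
\end{lemma}

\begin{proof}
Tile $\R^N$ by cubes of side $\delta_k=k^{-1/(N+3)}$, numbered by $j\ge1$. Let $\bar v_j$ be the mean of $v$ over the $j$-th cube, and set
\[
\Theta_k(v)=\sum_j(|\bar v_j|-\delta_k)^+\sgn(\bar v_j)\,(1,j,\dots,j^{k-3}).
\]
Suppose that, along a subsequence, there are compactly supported $v_k$ with $\Theta_k(v_k)=0$, $H(v_k)=1$ and $A(v_k)\le C$. Then $v_k$ is bounded in $H^1$. Hence at most $C\delta_k^{-N-2}=o(k)$ of its means exceed $\delta_k$ in absolute value. Any $k-2$ of the vectors $(1,j,\dots,j^{k-3})$ are linearly independent, so for large $k$ none of the means does.

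Poincar\'e's inequality on the cubes now gives $\sup_y\int_{B_1(y)}v_k^2\le C\delta_k^2\to0$. By Lions' lemma \cite[Lemma 1.21]{W}, $v_k\to0$ in $L^r$. Then $H(v_k)\to0$ by \eqref{growth}, a contradiction.
\end{proof}

Fix $k\ge3$ with $a_k>1$. Let $\Psi\ge0$ be a Lipschitz function that vanishes on the supports of the elements of $Y_k$, and suppose that $V+\Psi\to\infty$ at infinity. For Theorem \ref{T1} we shall take $\Psi=0$. Fix a convex function $\omega\in C^2(\R)$ with $\omega=0$ on $(-\infty,1]$ and $\omega'=1$ on $[2,\infty)$. Then $t\le\omega(t)+2$ for all $t$. For $T\ge b_k+2$ define
\begin{gather*}
\chi(t)=t+T^{-2}\bigl((t-T)^+\bigr)^3,\qquad S(v)=\frac12\int\Psi f^2(v),\\
J(v)=A(v)+\omega(S(v))-\chi(H(v)).
\end{gather*}
Note that $J\le I$ on $Y_k$. A critical point of $J$ solves \eqref{dual} with
\begin{equation}\label{mult}
U=V+\mu\Psi,\qquad\mu=\omega'(S(v))\in[0,1],\qquad\lambda=\chi'(H(v))\ge1 .
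\end{equation}
The bound $\lambda\le4$ at the relevant levels is part of Lemma \ref{lps} below.

We first work in $E=H_0^1(B_R)$, with $R$ so large that $Y_k\subset E$. We use the norm
\[
\|v\|^2=\int(|\nabla v|^2+\Lambda v^2),\qquad\Lambda=\max_{\overline B_R}(V+\Psi).
\]
Since $h'$ and $s'$ are bounded and continuous, $J\in C^2(E)$. Moreover $\nabla J(v)=v-\mathcal K(v)$, where
\[
\mathcal K(v)=(-\Delta+\Lambda)^{-1}\bigl(\Lambda v-Us(v)+\lambda h(v)\bigr)
\]
and $U,\lambda$ are given by \eqref{mult}. The map $\mathcal K$ is compact.

\begin{lemma}\label{lps}
\begin{itemize}
\item[(1)] Every critical point with $J(v)\le b_k+1$ satisfies $\lambda\le4$ and $A(v)+S(v)\le4T+2$.
\item[(2)] There is $\rho_1$ such that $\|\nabla J(v)\|\ge1$ whenever $J(v)\le b_k+1$ and $\|v\|\ge\rho_1$. Consequently $J$ satisfies the Palais--Smale condition below the level $b_k+1$.
\end{itemize}
\end{lemma}

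\begin{proof}
Let $J(v)\le T-1$, and suppose that $H(v)=T(1+t)$ with $t\ge0$. By Lemma \ref{lf}(3) and $(g_3)$,
\begin{align*}
\Bigl\langle J'(v),\frac{f(v)}{f'(v)}\Bigr\rangle&\le4A+2S-2\chi'(H)H\le4\bigl(J+1+\chi(H)\bigr)-2\chi'(H)H\\
&\le-2T(t^2-1)(t+3).
\end{align*}
At a critical point we therefore have $H\le2T$. Thus $\lambda\le4$ and $A+\omega(S)=J+\chi(H)\le4T$, which proves (1).

On $E$ we have $A(v)\ge c\|v\|^2$, so $\chi(H(v))\ge c\|v\|^2-T$. For large $\|v\|$ it follows that $t^3\ge c'\|v\|^2$. Since $\|f(v)/f'(v)\|\le2\|v\|$, the displayed estimate gives $\|\nabla J(v)\|\ge c''\|v\|$. The last assertion follows from the compactness of $\mathcal K$.
\end{proof}

\subsection{Invariant sets and sign-changing solutions of bounded index}

Choose $\rho_0>\rho_1+b_k+2$ so large that $D_k$ lies in the open set
\[
X=\{v\in E: J(v)<b_k+1,\ \|v\|+J(v)<\rho_0\}.
\]
Let $P^\pm=\{v\in E:\pm v\ge0\}$ and $d^\pm(v)=\dist(v,P^\pm)$. By a \emph{descending flow} we mean the flow of $\dot v=-\theta(v)\nabla J(v)$, where $\theta\ge0$ is even, locally Lipschitz, and zero on $\{J\le0\}$.

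\begin{lemma}\label{lcone}
There is $\eps_0\in(0,1)$ such that the following hold, with $W=\{\min(d^+,d^-)\le\eps_0\}$.
\begin{itemize}
\item[(1)] $X$ and $X\cap W$ are positively invariant under every descending flow.
\item[(2)] Every sign-changing critical point with $J\le b_k$ satisfies $\min(d^+,d^-)>2\eps_0$.
\item[(3)] $H<1$ on $\{\max(d^+,d^-)\le\eps_0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|v\|\le\rho_0$, so that $\lambda$ is bounded. The function $\Lambda t-Us(t)+\lambda h(t)$ has the sign of $t$, and its absolute value is at most $(\Lambda-V_0/2)|t|+C|t|^{r-1}$. Also
\begin{equation}\label{pospart}
|v^+|_2\le\Lambda^{-1/2}d^-(v),\qquad|v^+|_r\le Cd^-(v)\qquad\text{for all }v\in E .
\end{equation}
Testing the equation for $\mathcal K(v)$ with $\mathcal K(v)^+$, we obtain
\[
d^-(\mathcal K(v))\le\|\mathcal K(v)^+\|\le\Bigl(1-\frac{V_0}{2\Lambda}\Bigr)d^-(v)+Cd^-(v)^{r-1}.
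\]
The same estimate holds for $d^+$. Thus, for small $\eps_0$,
\[
d^\pm(\mathcal K(v))\le\Bigl(1-\frac{V_0}{4\Lambda}\Bigr)d^\pm(v)\quad\text{if }\|v\|\le\rho_0\text{ and }d^\pm(v)\le2\eps_0 .
\]
This gives (2). Statement (3) follows from \eqref{pospart} and \eqref{growth}.

Along a descending flow in $X$, the function $J$ does not increase. By Lemma \ref{lps}(2), neither does $\|v\|+J(v)$ while $\|v\|\ge\rho_1$. Hence $X$ is invariant. At points of $X$ where $\theta\neq0$ we have $\|v\|<\rho_0$. Since $d^\pm$ is convex and Lipschitz, its upper right derivative along the flow is at most $\theta(v)\bigl(d^\pm(\mathcal K(v))-d^\pm(v)\bigr)$. This is nonpositive while $d^\pm\le2\eps_0$, and (1) follows.
\end{proof}

\begin{proposition}\label{pball}
$J$ has a sign-changing critical point $v_R\in E$ such that $a_k\le J(v_R)\le b_k$ and $J''(v_R)$ has Morse index at most $k$.
\end{proposition}

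\begin{proof}
\textbf{Step 1.} Let $\Gamma$ be the set of odd maps $\varphi\in C(D_k,X)$ that equal the identity on $\partial D_k$, and put
\[
c=\inf_{\varphi\in\Gamma}\ \sup_{\varphi(D_k)\setminus W}J\le b_k .
\]
For $\varphi\in\Gamma$, the set $O=\{t\in D_k:H(\varphi(t))<1\}$ is a bounded symmetric open neighborhood of $0$ in $Y_k$, and $H\circ\varphi=1$ on $\partial O$. By the Borsuk--Ulam theorem, the odd map $(\Theta_k,d^+-d^-)\circ\varphi:\partial O\to\R^{k-1}$ has a zero $t$. Lemma \ref{lcone}(3) gives $\varphi(t)\notin W$, and Lemma \ref{llower} gives $J(\varphi(t))\ge a_k$. Hence $c\ge a_k>1$.

\textbf{Step 2.} Let $K_c$ be the set of sign-changing critical points at the level $c$. It is compact and symmetric. Suppose that all its elements have index greater than $k$. This includes the case $K_c=\emptyset$, in which the modifications of Step 3 are omitted.

By compactness there are $\rho\in(0,\eps_0/4)$ and $\kappa>0$ with the following property. For each $z\in K_c$ there is a subspace $E_z$ of dimension $k+1$ such that
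\[
J(v)>0,\qquad J''(v)[\zeta,\zeta]\le-\kappa\|\zeta\|^2\qquad\text{for }\|v-z\|\le4\rho,\ \zeta\in E_z .
\]
These balls of radius $4\rho$ miss $W$ and $\partial D_k$. Choose $z_1,\dots,z_n\in K_c$ such that the balls of radius $\rho/2$ about the points $\pm z_l$ cover $K_c$. Put $\alpha=\rho/(4n+4)$ and $\mathcal N=\{\dist(\cdot,K_c)<\rho/4\}$.

The set $\mathcal N\cup W$ is a neighborhood of all critical points at the level $c$. We apply the usual deformation lemma \cite[Lemma 2.3]{W}, with the locally Lipschitz field $\nabla J$ as pseudo-gradient and an even cut-off. It gives a number $0<\delta<\frac18\min\{1,\kappa\alpha^2\}$ and a descending flow whose time-one map $\Phi$ satisfies
\begin{equation}\label{def}
\Phi\bigl(\{J\le c+2\delta\}\setminus(\mathcal N\cup W)\bigr)\subset\{J\le c-2\delta\}.
\end{equation}

\textbf{Step 3.} Take $\varphi\in\Gamma$ with $J\le c+\delta$ on $\varphi(D_k)\setminus W$. We modify $\varphi$ successively for $l=1,\dots,n$.

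At the $l$-th stage let $\Delta=\{t:\|\varphi(t)-z_l\|\le3\rho\}$. This set is disjoint from $-\Delta$. The orthogonal projection of $\nabla J(\varphi(t))$ onto $E_{z_l}$ is a continuous map from a compact subset of a $k$-dimensional space to a space of dimension $k+1$. For any $\delta'>0$ it is therefore uniformly within $\delta'$ of a continuous map $\zeta:\Delta\to E_{z_l}\setminus\{0\}$. For $t\in\Delta$ replace $\varphi(t)$ by
\[
\varphi(t)-\alpha\psi(t)\frac{\zeta(t)}{\|\zeta(t)\|},\qquad\psi(t)=\min\bigl\{1,\ 3-\|\varphi(t)-z_l\|/\rho\bigr\},
\]
and make the corresponding odd change on $-\Delta$. By Taylor's formula, the change in $J(\varphi(t))$ is at most
\[
\alpha\delta'-\tfrac12\kappa\alpha^2\psi(t)^2 .
\]
We choose $\delta'$ so small that $\alpha\delta'\le\delta/n$ and that $\max J\circ\varphi$ stays below $b_k+1$. The modified points have norm less than $\rho_1+1$, so the new map belongs to $\Gamma$.

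After all the stages, $J\le c+2\delta$ on $\varphi(D_k)\setminus W$, and each point has moved by at most $\rho/4$. A point that ends in $\mathcal N$ has stayed within $\rho$ of some $\pm z_l$ throughout. It had $\psi=1$ at the $l$-th stage, so its final value of $J$ is at most $c+2\delta-\frac12\kappa\alpha^2\le c-2\delta$. By \eqref{def} and Lemma \ref{lcone}(1), $\Phi\circ\varphi\in\Gamma$ and $J\le c-2\delta$ on $\Phi(\varphi(D_k))\setminus W$. This contradicts the definition of $c$.
\end{proof}

\begin{proposition}\label{pspace}
There is a sign-changing solution $v\in H^1(\R^N)$ of \eqref{dual}, with $U$ and $\lambda\in[1,4]$ given by \eqref{mult}, such that
\[
a_k\le J(v)\le b_k,\qquad\ind(v)\le k+1,\qquad\int\mathcal E(v)\le b_k+2 .
\]
\end{proposition}

\begin{proof}
We let $R\to\infty$ with $T$ and $\Psi$ fixed. By Lemmas \ref{lps}(1) and \ref{ldecay}(1), $v_R$ is bounded in $H^1\cap L^\infty$, and $\int(V+\Psi)v_R^2\le C$. Since $V+\Psi\to\infty$, Lemma \ref{ldecay}(1) shows that all the sets $Z(v_R)$ lie in one ball. Thus $|v_R|\le Ce^{-\nu|x|}$.

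Along a subsequence $v_R\to v$ in $C^1_{loc}$. By the decay and Lemma \ref{ldecay}(4), $A(v_R)$, $S(v_R)$ and $H(v_R)$ converge to $A(v)$, $S(v)$ and $H(v)$. Hence $v$ solves the stated equation and $a_k\le J(v)\le b_k$. The positive maximum and the negative minimum of $v_R$ are attained in $Z(v_R)$, where $|v_R|\ge\delta_0$. So $v$ changes sign.

Let $Q_R$ be the quadratic form associated with $v_R$. Then
\[
J''(v_R)[\zeta,\zeta]=Q_R(\zeta)+\omega''(S)\langle S'(v_R),\zeta\rangle^2-\chi''(H)\langle H'(v_R),\zeta\rangle^2 .
\]
Thus $J''(v_R)\le Q_R$ on the kernel of $S'(v_R)$, and $Q_R$ has index at most $k+1$ on $E$. This bound passes to the limit. Finally, $\chi(H)\le\lambda H$ by convexity, and $\mu S\le\omega(S)+2$. Therefore $\int\mathcal E(v)=A+\mu S-\lambda H\le J(v)+2$.
\end{proof}

\subsection{A Liouville theorem for the limit problems}

Let $v_n$ solve \eqref{dual} in $\R^N$ with data $U_n$ and $\lambda_n\to\lambda$. We use two rescalings.

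\smallskip
\noindent(I) Let $M_n\to\infty$, let $\tau_n,\ell_n$ be as in \eqref{scale}, and put $w_n(y)=\tau_n^{-1}v_n(x_n+\ell_ny)$. Set
\[
h_n(t)=\sqrt2\lambda_nM_n^{2-p}h(\tau_nt),\qquad s_n(t)=\sqrt2s(\tau_nt).
\]

\noindent(II) Assume $(g_4)$. Put $\ell_n=1$, $w_n(y)=v_n(x_n+y)$, $h_n=\lambda_nh$ and $s_n=s$.

\smallskip
In both cases
\begin{equation}\label{wn}
-\Delta w_n=h_n(w_n)-\beta_n(y)s_n(w_n),\qquad\beta_n(y)=\ell_n^{-\gamma}U_n(x_n+\ell_ny).
\end{equation}
In this subsection we assume that $\beta_n$ converges locally uniformly to a constant $\beta$, and that $\limsup_n\sup_{B_R}|w_n|$ is bounded independently of $R$.

The functions $h_n,s_n$ are uniformly bounded on bounded sets, and $s_n'\ge0$. By Lemma \ref{lf} and \eqref{asy}, they converge in $C^1_{loc}(\R\setminus\{0\})$. The limit of $h_n-\beta s_n$ is
\[
F(t)=\lambda|t|^{q-2}t-\beta\sgn t\ \text{ in case (I)},\qquad F(t)=(\lambda\sigma(t)-\beta)s(t)\ \text{ in case (II)}.
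\]
We set $F(0)=0$. If $\beta=0$, which can occur only in case (I), then $F>0$ on $(0,\infty)$. If $\beta>0$, then
\begin{equation}\label{zero}
F\text{ has a unique positive zero }t_*,\qquad F<0\text{ on }(0,t_*),\qquad F'(t_*)>0 .
\end{equation}

The sequence $w_n$ is bounded in $W^{2,t}_{loc}$ for every $t<\infty$. After passing to a subsequence, $w_n\to w$ in $C^1_{loc}$. Since $\Delta w=0$ a.e.\ on $\{w=0\}$, the limit is a bounded solution of
\begin{equation}\label{lim}
-\Delta w=F(w)\quad\text{a.e.}
\end{equation}
Its gradient is bounded, and $w$ is of class $C^2$ in $\{w\ne0\}$. For $\xi\in C_c^\infty(\{w\neq0\})$, smooth $\eta$ and $1\le i\le N$, put
\begin{gather*}
Q_w(\zeta,\xi)=\int\bigl(\nabla\zeta\cdot\nabla\xi-F'(w)\zeta\xi\bigr),\\
\mathcal R^i_w(\eta,\xi)=2Q_w(\eta|\partial_iw|,\eta\xi)+Q_w(\eta\xi,\eta\xi).
\end{gather*}
The following substitute for stability never evaluates $F'$ on $\{w=0\}$.

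\begin{definition}
We say that $w$ has \emph{property} (S) in an open set $\Omega$ if
\begin{equation}\label{S}
\int|\nabla w|^2|\nabla\eta|^2+\mathcal R^i_w(\eta,\xi)\ge0
\end{equation}
for all $i$, all $\eta\in C_c^\infty(\Omega)$ and all $\xi\in C_c^\infty(\{w\ne0\})$.
\end{definition}

\begin{lemma}\label{ltransfer}
If {\rm(S)} fails in $\Omega$, then $v_n$ is unstable in $x_n+\ell_n\Omega$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that \eqref{S} fails for $(i,\eta,\xi)$. Up to a positive factor, the rescaled quadratic form of $v_n$ is
\[
Q_n(\zeta)=\int\bigl(|\nabla\zeta|^2-(h_n'(w_n)-\beta_ns_n'(w_n))\zeta^2\bigr).
\]
Let $z=\partial_iw_n$. Multiply \eqref{wn} by $-\partial_i(z\eta^2)$, write $\beta_n=\beta+(\beta_n-\beta)$, and integrate by parts only the terms with constant coefficients. This gives
\[
Q_n(\eta|z|)=Q_n(\eta z)=\int z^2|\nabla\eta|^2+\int(\beta_n-\beta)\bigl[s_n'(w_n)z^2\eta^2+s_n(w_n)\partial_i(z\eta^2)\bigr].
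\]
The second term in the bracket is bounded in $L^1$. So is the first, because it is nonnegative and
\[
\int s_n'(w_n)z^2\eta^2=-\int s_n(w_n)\partial_i(z\eta^2).
\]
Hence the integral containing $\beta_n-\beta$ tends to $0$. On $\supp\xi$, the function $h_n'(w_n)-\beta_ns_n'(w_n)$ converges uniformly to $F'(w)$. Therefore $\limsup_nQ_n(\eta|z|+\eta\xi)$ is at most the left side of \eqref{S}, which is negative.
\end{proof}

Next we show that every region where $w$ is not small contributes a definite negative amount to \eqref{S}.

\begin{lemma}\label{llocal}
Fix $F$ and $0<\delta\le K$. There is $R_1>1$ with the following property. Let $w$ solve \eqref{lim} in $B_{R_1}$, with $|w|\le K$ and $|w(0)|\ge\delta$. Then there are $i$ and $\xi\in C_c^\infty(B_{R_1}\cap\{w\ne0\})$ such that
\[
\mathcal R^i_w(\eta,\xi)\le-1/R_1\quad\text{whenever }\|\eta-1\|_{C^1(B_{R_1})}\le1/R_1 .
\]
\end{lemma}

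\begin{proof}
Suppose there are counterexamples with $R_1\to\infty$. A subsequence converges to a bounded solution $w$ in $\R^N$ with $w(0)\neq0$, and the convergence holds in $C^2_{loc}(\{w\ne0\})$. It follows that $\mathcal R_w^i(1,\xi)\ge0$ for all $i$ and all $\xi\in C_c^\infty(\{w\ne0\})$. Replacing $\xi$ by its real multiples, we find
\[
Q_w(\xi,\xi)\ge0,\qquad Q_w(|\partial_iw|,\xi)=0 .
\]

We may assume that $w(0)>0$. Let $\Omega$ be the component of $\{w>0\}$ that contains $0$. In $\Omega$, each $|\partial_iw|$ is a nonnegative solution of $-\Delta\zeta=F'(w)\zeta$. By the strong maximum principle it vanishes everywhere in $\Omega$ or nowhere. After reflecting some coordinates, we thus have $\partial_iw\ge0$ in $\Omega$ for every $i$.

Following the rays from $0$, we see that $[0,\infty)^N\subset\Omega$. As $t\to\infty$, the translates $w(\cdot+(t,\dots,t))$ converge locally uniformly to the supremum of $w$ over this orthant. That supremum must be a positive zero of $F$. Hence $\beta>0$, and by \eqref{zero}, $F'(w)\ge c>0$ on arbitrarily large balls in $\Omega$. This contradicts $Q_w(\xi,\xi)\ge0$.
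\end{proof}

\begin{proposition}\label{pliouville}
Let $w\not\equiv0$ be a bounded solution of \eqref{lim} in $\R^N$.
\begin{itemize}
\item[(1)] Property {\rm(S)} fails in $\R^N$.
\item[(2)] If {\rm(S)} holds outside some ball, then $\beta>0$ and $w(y)\to0$ as $|y|\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta_\eps(y)=\exp(-\eps\sqrt{1+|y|^2})$. Testing \eqref{lim} with $w\eta_\eps^2$ gives
\begin{equation}\label{test}
\frac12\int|\nabla w|^2\eta_\eps^2\le\int\bigl(F(w)w+2\eps^2w^2\bigr)\eta_\eps^2 .
\end{equation}

\textbf{Step 1.} We construct a nonempty family of disjoint balls $B^j$ with centers $y_j$ and bounded radii, together with numbers $0<m_j\le C|B^j|$, indices $i_j$ and functions $\xi_j\in C_c^\infty(B^j\cap\{w\ne0\})$. For all small $\eps$ they will satisfy
\begin{equation}\label{cover}
\int|\nabla w|^2\eta_\eps^2\le C\sum_jm_j\eta_\eps^2(y_j),\qquad\mathcal R_w^{i_j}(\eta_\eps,\xi_j)\le-c\,m_j\eta_\eps^2(y_j),
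\end{equation}
with $C,c>0$ independent of $\eps$ and $j$.

\emph{Case $\beta>0$.} Fix any $\delta$ with $0<\delta<\min\{t_*,|w|_\infty\}$. Take $R_1$ from Lemma \ref{llocal} with $K=|w|_\infty$. Let $\{y_j\}$ be a maximal $2R_1$-separated subset of $\{|w|\ge\delta\}$, and put $B^j=B_{R_1}(y_j)$ and $m_j=1$. For $|t|\le\delta$ we have $F(t)t\le-ct^2$. So the right side of \eqref{test} is at most $C\int_{\{|w|\ge\delta\}}\eta_\eps^2$, which gives the first inequality in \eqref{cover}. The second follows from Lemma \ref{llocal}, applied about $y_j$ with $\eta=\eta_\eps/\eta_\eps(y_j)$.

\emph{Case $\beta=0$.} Put $l(y)=|w(y)|^{(2-q)/2}$. If $w(y)\ne0$, then $w(y+l(y)\,\cdot)/|w(y)|$ again solves \eqref{lim}. Take $R_1$ from Lemma \ref{llocal} with $\delta=1$ and $K=2^{2/(2-q)}$. Call $y$ \emph{good} if $l(y)>0$ and $l\le2l(y)$ in $B_{R_1l(y)}(y)$.

Start from any $x$ with $l(x)>0$. As long as the current point is not good, move to a point of its ball at which $l$ has more than doubled. Since $l$ is bounded, we reach a good point $y$. It satisfies $l(x)\le l(y)$ and $|x-y|<R_1l(y)$. By Vitali's covering lemma there are good points $y_j$, with $l_j=l(y_j)$, such that the balls $B^j=B_{R_1l_j}(y_j)$ are disjoint and
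\[
\{w\ne0\}\subset\bigcup_j\bigl\{x:|x-y_j|\le5R_1l_j,\ l(x)\le2l_j\bigr\}.
\]
With $m_j=|w(y_j)|^ql_j^N$, it follows that
\begin{equation}\label{lq}
\int|w|^q\eta_\eps^2\le C\sum_jm_j\eta_\eps^2(y_j).
\end{equation}
Together with \eqref{test}, this gives the first inequality in \eqref{cover}. Now apply Lemma \ref{llocal} to the solution rescaled about $y_j$, obtaining $i_j$ and $\xi$. Put $\xi_j=|w(y_j)|l_j^{-1}\xi((\cdot-y_j)/l_j)$. Scaling back multiplies $\mathcal R$ by
\[
|w(y_j)|^2l_j^{N-4}=m_jl_j^{-2}\ge c\,m_j .
\]
This gives the second inequality.

\textbf{Step 2.} Suppose that (S) holds outside $\overline B_R$. Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=0$ in $B_{R+1}$ and $\theta=1$ outside $B_{R+2}$. Since $\nabla w$ is bounded, \eqref{S} extends to $\eta=\theta\eta_\eps$ by a cut-off argument. Consider finitely many of the balls $B^j$ that miss $B_{R+2}$. For each $i$, let $\xi$ be the sum of the corresponding $\xi_j$ with $i_j=i$. Adding the $N$ inequalities \eqref{S} and exhausting the family, we obtain
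\[
c\sum_{B^j\cap B_{R+2}=\emptyset}m_j\eta_\eps^2(y_j)\le C_R+2N\eps^2\int|\nabla w|^2\eta_\eps^2 .
\]
The balls are disjoint, their radii are bounded, and $m_j\le C|B^j|$. So the omitted terms add up to at most $C_R$, and the full sum is finite. By \eqref{cover}, the last term can be absorbed when $\eps$ is small. Letting $\eps\to0$, we get
\[
\sum_jm_j\le C_R .
\]
If (S) holds in all of $\R^N$, we can take $\theta=1$ and $C_R=0$. This is absurd, and (1) follows.

If $\beta>0$, the bound shows that there are only finitely many points $y_j$. Thus $\{|w|\ge\delta\}$ is bounded for every small $\delta$, and $w\to0$ at infinity. If $\beta=0$, then \eqref{cover} and \eqref{lq} give $\int(|\nabla w|^2+|w|^q)<\infty$. Testing \eqref{lim} with cut-offs of $w$ and of $y\cdot\nabla w$ then yields
\[
|\nabla w|_2^2=\lambda|w|_q^q,\qquad\frac{N-2}2|\nabla w|_2^2=\frac{N\lambda}q|w|_q^q .
\]
Since $q<2$, this forces $w\equiv0$, a contradiction.
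\end{proof}

\begin{lemma}\label{lbubble}
Suppose that $\ind(v_n)\le k$ and that the limit $w$ is not identically zero. Then $\beta>0$ and $w\to0$ at infinity. Moreover, for some $R$ and all large $n$, $v_n$ is unstable in $B_{R\ell_n}(x_n)$.
\end{lemma}

\begin{proof}
If (S) failed outside every ball, it would fail in $k+1$ disjoint bounded annuli. Lemma \ref{ltransfer} would then give $\ind(v_n)>k$ for large $n$. So Proposition \ref{pliouville}(2) applies. The last assertion follows from Proposition \ref{pliouville}(1) and Lemma \ref{ltransfer}.
\end{proof}

\subsection{The a priori estimate}

\begin{theorem}\label{apriori}
Let $\mathcal U$ be admissible. Assume either that $\inf_{U\in\mathcal U}U(x)\to\infty$ as $|x|\to\infty$, or that $(g_4)$ holds. Given $k$ and $b$, there are $C,\nu>0$ with the following property. Let $v\in H^1(\R^N)\setminus\{0\}$ solve \eqref{dual} with $U\in\mathcal U$, and suppose that $\ind(v)\le k$ and $\int\mathcal E(v)\le b$. Then there are $x_0,\dots,x_k\in Z(v)$ such that
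\begin{equation}\label{bound}
|v(x)|\le C\sum_{j=0}^ke^{-\nu|x-x_j|},\qquad x\in\R^N .
\end{equation}
\end{theorem}

\begin{proof}
Let $v_n$ be any sequence of such solutions. By Lemma \ref{ldecay}(3), it suffices to find $K$ such that, along a subsequence, $|v_n|\le K$ and $Z(v_n)$ is covered by $k+1$ balls of radius $K$. Indeed, after doubling the radius we may take the centers in $Z(v_n)$. We pass to subsequences without further mention.

\textbf{Step 1.} We remove the regions where $v_n$ is large. Suppose that we have found disjoint balls $D_n^i=B_{R_i\ell_n^i}(x_n^i)$ for $1\le i\le j$, starting from $j=0$. Here $x_n^i$ maximizes $|v_n|$ outside the previous balls, $\tau_n^i=|v_n(x_n^i)|\to\infty$, and $\ell_n^i$ is related to $\tau_n^i$ by \eqref{scale}. We suppose also that:
\begin{itemize}
\item[(a)] $v_n$ is unstable in $D_n^i$;
\item[(b)] for each fixed $R$, the infimum of $U_n$ over $B_{R\ell_n^i}(x_n^i)$ tends to $\infty$, and $|v_n|\le1$ in $B_{R\ell_n^i}(x_n^i)\setminus D_n^i$ for large $n$;
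\item[(c)] $\int_{D_n^i}\mathcal E(v_n)\to+\infty$.
\end{itemize}

Let $x_n$ maximize $|v_n|$ outside these balls, and put $\tau_n=|v_n(x_n)|$. If $\tau_n$ is bounded, we stop. Otherwise $\tau_n\to\infty$, and we define $M_n,\ell_n$ by \eqref{scale}. We have $\ell_n\le\ell_n^i$, and (b) gives $|x_n-x_n^i|/\ell_n^i\to\infty$. Hence, for each $R$ and large $n$, the ball $B_{R\ell_n}(x_n)$ misses every $D_n^i$. In the rescaling (I) we therefore have $|w_n|\le|w_n(0)|=1$ on $B_R$.

By Lemma \ref{ldecay}(2), $x_n\in Z(v_n)$. Thus $U_n(x_n)\le8\sigma(\tau_n)\le C\ell_n^\gamma$. By Lemma \ref{lslow}, $\beta_n$ converges locally uniformly to a constant $\beta$. Lemma \ref{lbubble} now gives $\beta>0$ and $w\to0$ at infinity. Put $D_n^{j+1}=B_{R_{j+1}\ell_n}(x_n)$. If $R_{j+1}$ is large, then (a) and the first part of (b) hold for this ball.

For the second part of (b), let $\kappa=\beta s(1)/\sqrt2$. Since $M_n^{2-p}\sigma(\tau_nt)\le C(M_n^{2-p}+|t|^{q-1})$, there is $\delta\in(0,\kappa/(2N))$ such that, for each $R$ and large $n$,
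\[
\Delta|w_n|=\bigl(\beta_n-\lambda_nM_n^{2-p}\sigma(\tau_nw_n)\bigr)|s_n(w_n)|\ge\kappa\quad\text{in }B_{R+1}\cap\{\tau_n^{-1}<|w_n|<\delta\}.
\]
Enlarge $R_{j+1}$ so that $|w|\le\delta/2$ outside $B_{R_{j+1}-1}$. Suppose that $n$ is large and $|w_n(y_0)|>\tau_n^{-1}$ at some $y_0\in B_R\setminus B_{R_{j+1}}$. Then
\[
|w_n(y)|-\tau_n^{-1}-\frac{\kappa}{2N}|y-y_0|^2
\]
is subharmonic in $B_1(y_0)\cap\{|w_n|>\tau_n^{-1}\}$, nonpositive on the boundary of this set, and positive at $y_0$. This is impossible, so (b) holds.

In particular $w=0$ outside $B_{R_{j+1}}$. Testing \eqref{lim} with $y\cdot\nabla w$ gives
\[
\int\Bigl(\frac12|\nabla w|^2+\beta|w|-\frac\lambda q|w|^q\Bigr)=\frac1N\int|\nabla w|^2>0 .
\]
By \eqref{escale}, $\int_{D_n^{j+1}}\mathcal E(v_n)\ge cM_n^p\ell_n^N$, which is (c).

By (a), the process stops with at most $k$ balls. Outside them $|v_n|\le C$.

\textbf{Step 2.} We show that $Z_n'=Z(v_n)\setminus\bigcup_iD_n^i$ is covered by $k+1$ balls of fixed radius. On $Z_n'$ we have $U_n\le8\sigma(v_n)\le C$. If $\inf_{U\in\mathcal U}U\to\infty$, then the sets $Z_n'$ are uniformly bounded and we are done.

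Assume instead $(g_4)$, and let $y_n\in Z_n'$ with $|y_n|\to\infty$. By (b), $\dist(y_n,D_n^i)\to\infty$. By Lemma \ref{lslow}, the rescaling (II) about $y_n$ satisfies the assumptions of Subsection 3.3. Also $|w_n(0)|\ge\delta_0$. By Lemma \ref{lbubble}, $v_n$ is unstable in a ball of fixed radius about $y_n$.

Now start from $y_n^0=0$. As long as possible, choose points $y_n^l\in Z_n'$ whose distance from $\{y_n^0,\dots,y_n^{l-1}\}$ tends to infinity. Each choice produces a new ball of instability, disjoint from the earlier ones. So at most $k$ choices are possible, and the covering follows.

\textbf{Step 3.} Outside $\bigcup_iD_n^i$, the density $\mathcal E(v_n)$ is nonnegative except on $Z_n'$. On $Z_n'$ it is bounded below, and $Z_n'$ has bounded measure. Hence
\[
b\ge\sum_i\int_{D_n^i}\mathcal E(v_n)-C .
\]
By (c), no ball was removed in Step 1. Thus $|v_n|\le C$ and $Z(v_n)=Z_n'$, as required.
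\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\Psi=0$ and $\mathcal U=\{V\}$. Fix a large $k$, and let $v$ be given by Proposition \ref{pspace}. Apply Theorem \ref{apriori} with $k+1$ and $b_k+2$. It gives $H(v)\le C|v|_2^2\le C_k$, where $C_k$ does not depend on $T$. Choose $T>\max\{C_k,b_k+2\}$. Then $\lambda=1$ and $I(v)=J(v)$. So $u_k=f(v)$ is a sign-changing solution of \eqref{eq}, and $\mathcal J(u_k)\ge a_k\to+\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The penalization}

Let $t_n$ be given by $(V_3)$ with $\eps=1/n$, and put
\[
\Omega_n=B_{R_0}\cup\{V<t_n\},\qquad\Psi_n(x)=\log\bigl(1+n^{-1/2}\dist(x,\Omega_n)\bigr).
\]
Each $\Omega_n$ is bounded and open, and every compact set lies in $\Omega_n$ for large $n$. The function $\Psi_n$ is coercive, and its Lipschitz constant is at most $n^{-1/2}$.

\begin{lemma}\label{ladm}
The family $\mathcal U=\{V+\mu\Psi_n:0\le\mu\le1,\ n\ge1\}$ is admissible.
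\end{lemma}

\begin{proof}
Every $U\in\mathcal U$ satisfies $V_0\le U(x)\le C+\log(1+|x|)$. Let $|y|\le U(x)^{1/\gamma}$. Then $V(x+y)-V(x)\to0$ uniformly as $|x|\to\infty$. Moreover,
\[
\bigl|e^{\Psi_n(x+y)-\Psi_n(x)}-1\bigr|\le n^{-1/2}e^{-\Psi_n(x)}\bigl(C+\Psi_n(x)\bigr)^{1/\gamma}.
\]
The right side is at most $Cn^{-1/2}$, and for each fixed $n$ it tends to $0$ as $|x|\to\infty$. It therefore tends to $0$ uniformly in $n$.
\end{proof}

\subsection{Multiplicity of sign-changing solutions}

Fix a large $k$. For large $n$, Proposition \ref{pspace} applies with $\Psi=\Psi_n$. It gives a solution $v_n$ with potential $U_n=V+\mu_n\Psi_n$. By Lemma \ref{ladm} and Theorem \ref{apriori},
\begin{equation}\label{bumps}
|v_n(x)|\le C\sum_{j=0}^{k+1}e^{-\nu|x-x_n^j|},\qquad x_n^j\in Z(v_n),
\end{equation}
with $C,\nu$ independent of $n$ and $T$. As before, we fix $T$ so large that $H(v_n)<T$. Then $\lambda=1$ and
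\[
S(v_n)\le J(v_n)+H(v_n)+2\le C .
\]
It suffices to find one $n$ with $\mu_n=0$. For such $n$ we have $\omega(S(v_n))=0$, so $f(v_n)$ is a sign-changing solution of \eqref{eq} with energy at least $a_k$. Suppose, on the contrary, that $\mu_n>0$ for all large $n$. Then $S(v_n)>1$.

\textbf{Step 1.} We locate part of $v_n$ near the level set $\{V=t_n\}$. If all the points $x_n^j$ were in $\overline\Omega_n$, then $\Psi_n(x)\le n^{-1/2}|x-x_n^j|$ for every $j$, and \eqref{bumps} would give $S(v_n)\le Cn^{-1/2}$. So for large $n$ one of them, say $x_n$, lies outside $\overline\Omega_n$. By Lemma \ref{ldecay}(1) and the uniform bound on $v_n$,
\begin{equation}\label{mass}
\int_{B_1(x_n)}f^2(v_n)\ge c>0 .
\end{equation}
Since $S(v_n)\le C$, we get $\Psi_n(x_n)\le C$. In other words, $\dist(x_n,\Omega_n)\le C\sqrt n$.

Let $y_n\in\partial\Omega_n$ be a point nearest to $x_n$. For large $n$ we have $|y_n|>R_0$ and $V(y_n)=t_n$. Let $L_n\ge n$ and $\mathbf e$ be given by $(V_3)$ at $y_n$. Then $B_1(x_n)\subset B_{L_n/8}(y_n)$ for large $n$.

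\textbf{Step 2.} We claim that
\begin{equation}\label{force}
\partial_{\mathbf e}U_n\ge e^{-L_n/n}\quad\text{a.e. in }B_{L_n/3}(y_n).
\end{equation}
In $B_{L_n}(y_n)$ the function $V$ decreases in the direction $-\mathbf e$, and $V<t_n$ on $\partial B_{R_0}$. So a point of $\Omega_n$ that moves in the direction $-\mathbf e$ within this ball remains in $\Omega_n$. If $x\in B_{L_n/3}(y_n)$, then the points of $\overline\Omega_n$ nearest to $x$ lie in $B_{2L_n/3}(y_n)$. It follows that $\dist(x-t\mathbf e,\Omega_n)\le\dist(x,\Omega_n)$ for small $t>0$. Hence $\partial_{\mathbf e}\Psi_n\ge0$ a.e.\ in $B_{L_n/3}(y_n)$, and \eqref{force} follows from $(V_3)$.

\textbf{Step 3.} There are only $k+2$ points $x_n^j$. We can therefore choose $r_n\in[L_n/8,L_n/4]$ such that all of them are at distance at least $c_kL_n$ from $\partial B_{r_n}(y_n)$, where $c_k>0$ depends only on $k$. Take $\zeta\in C_c^\infty(B_{r_n+1}(y_n))$ with $0\le\zeta\le1$, $|\nabla\zeta|\le2$ and $\zeta=1$ on $B_{r_n}(y_n)$. Multiplying the equation by $\zeta\partial_{\mathbf e}v_n$, we obtain
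\[
\frac12\int\zeta\,\partial_{\mathbf e}U_n\,f^2(v_n)=\int\bigl(\partial_{\mathbf e}v_n\,\nabla v_n\cdot\nabla\zeta-\mathcal E(v_n)\,\partial_{\mathbf e}\zeta\bigr).
\]
By \eqref{mass} and \eqref{force}, the left side is at least $ce^{-L_n/n}$. By \eqref{bumps} and Lemma \ref{ldecay}(4), the right side is at most $CL_n^Ne^{-2\nu c_kL_n}$. Since $L_n\ge n$, this is impossible for large $n$. The first assertion of Theorem \ref{T2} is proved.

\subsection{Verification of $(V_3)$}

Consider case (i), and put $\delta=\frac13\min\{1,m'+1-m\}>0$. For large $R$ let
\[
\Sigma_R=\bigl\{x:R\le|x|\le2R,\ |\nabla V(x)|\le|x|^{-m-1-\delta}\bigr\}.
\]
Cover the annulus by a fixed number of balls of radius $R/2$ with centers in it, and rescale each to $B_1$. Since $m'\ge0$, the derivatives of the rescaled functions are bounded independently of $R$. Apply Theorem \ref{yomdin} with $\eps=R^{-m-\delta}$ and with $d$ large. It shows that $V(\Sigma_R)$ has measure at most $CR^{-m-\delta/2}$.

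Choose $R_0$ so that the inequality in \eqref{lww} holds for $|x|\ge R_0$. If $|y|\ge R_0$ and $V(y)>V_\infty-\theta$, then $|y|\ge(c/\theta)^{1/m}$. The sets $V(\Sigma_R)$ with $R=2^j(c/\theta)^{1/m}$, $j\ge0$, have total measure at most $C\theta^{1+\delta/(2m)}$. This is less than $\theta$ when $\theta$ is small. So there is $t\in(V_\infty-\theta,V_\infty)$ such that
\[
|\nabla V(y)|>|y|^{-m-1-\delta}\quad\text{whenever }|y|\ge R_0\text{ and }V(y)=t .
\]
For such $y$, take $L=|y|^\delta$ and $\mathbf e=\nabla V(y)/|\nabla V(y)|$. The oscillation of $\nabla V$ on $B_L(y)$ is at most $C|y|^{\delta-m'-2}\le C|y|^{-m-1-2\delta}$. Hence, for small $\theta$,
\[
\partial_{\mathbf e}V\ge\tfrac12L^{-(m+1+\delta)/\delta}\quad\text{in }B_L(y).
\]
Since $L\to\infty$ uniformly as $\theta\to0$, condition $(V_3)$ follows.

In case (ii), $V$ is strictly increasing along rays near infinity, so $V<V_\infty$ there. Take $\mathbf e=y/|y|$ and $L=c|y|$ with $c$ small. The bound $|\nabla V|\le C\partial_rV$ gives $\partial_{\mathbf e}V\ge\frac12\partial_rV$ in $B_L(y)$. This is at least $e^{-\eps L}$ when $|y|$ is large. So every $t<V_\infty$ close enough to $V_\infty$ has the property required in $(V_3)$. This completes the proof of Theorem \ref{T2}. \qed

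\section{Proof of Theorem \ref{T3}}

Let $u$ be a solution. Testing \eqref{eq} with $u$ gives
\begin{equation}\label{nehari}
\int|\nabla u|^2+\int Vu^2+\int|\nabla(u^2)|^2=\int|u|^p .
\end{equation}
Put $\theta=(p-2)/2\in(0,1)$ and $\mathcal H=(N-2)^2/4$. Then $\gamma=2\theta/(1-\theta)$ and $c_*=(1-\theta)(\theta/\mathcal H)^{\gamma/2}$. By Young's inequality,
\[
|u|^p=\Bigl(\frac{\mathcal Hu^4}{\theta|x|^2}\Bigr)^\theta\Bigl(\frac{c_*|x|^\gamma u^2}{1-\theta}\Bigr)^{1-\theta}\le\mathcal H\frac{u^4}{|x|^2}+c_*|x|^\gamma u^2 .
\]
Hardy's inequality, applied to $u^2$, now yields
\begin{equation}\label{hardy}
\int|u|^p\le\int|\nabla(u^2)|^2+c_*\int|x|^\gamma u^2 .
\end{equation}
If $V\ge c_*|x|^\gamma$, then \eqref{nehari} and \eqref{hardy} give $\int|\nabla u|^2\le0$. This proves (1).

Now let $N=3$ and $V=1+|x|^2$. For the exponent $3$ we have $\gamma=2$ and $c_*=1$. If $2<p\le3$, then $|u|^p\le u^2+|u|^3$. Using \eqref{hardy} with the exponent $3$, we obtain
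\[
\int|u|^p\le\int|\nabla(u^2)|^2+\int(1+|x|^2)u^2 ,
\]
and \eqref{nehari} again forces $u=0$. If $3<p<4$, then $\gamma>2$. Hence $(V_2)$ holds and Theorem \ref{T1} applies. This proves (2). \qed

\end{document}
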